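\documentclass{elsart}
\usepackage{amsmath}
\usepackage{amssymb}
\def\cO{\mathcal{O}}
\def\up{\mathrm{up}}
\def\bL{\mathbf{L}}
\def\bD{\mathbf{D}}
\def\bR{\mathbf{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\begin{pf}}{\qed\end{pf}}

\begin{document}
\begin{frontmatter}

\title{Convex drawings of internally 3-connected plane graphs: face flows and polynomial grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Up to subdivision of inner edges, the plane graphs that have a convex drawing are the internally 3-connected ones. Convex drawings on grids of polynomial size were known when the graph is 3-connected, or when its tree of 3-connected components has very few leaves. This article shows that a polynomial grid always suffices. An internally 3-connected plane graph with $n$ vertices has a convex drawing on the grid $4kn\times 4k^2n$, where $k\leq n$ is the least number of outer vertices that must be joined to a new vertex to obtain a 3-connected graph. Area $\Omega(kn^2)$ can be necessary, so the order of magnitude is optimal for each fixed $k$. The graph also has a strictly convex drawing on the grid $12n^2\times 36n^3$, which settles a question left open by B\'ar\'any and Rote. Finally, the outer face can be prescribed as any strictly convex lattice polygon, scaled by a polynomial factor.
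\end{abstract}
\end{frontmatter}

\section{Introduction}
A \emph{convex drawing} of a plane graph is a crossing-free straight-line drawing in which every face, including the outer one, is bounded by a convex polygon. It is \emph{strictly convex} if none of these polygons has a flat angle. By the work of Tutte and Thomassen~\cite{Tu,Th}, the plane graphs with a strictly convex drawing are the \emph{internally 3-connected} ones, i.e., the 2-connected plane graphs that become 3-connected when a new vertex is joined to all outer vertices. The plane graphs with a convex drawing are obtained from those by subdividing inner edges. Tutte's barycentric method finds such drawings, but it may need an integer grid of exponential size. Small grids are available for 3-connected graphs with $n$ vertices: the size $(n-2)\times(n-2)$ is enough for a convex drawing~\cite{CK,BFM}, and area $\cO(n^4)$ is enough for a strictly convex one~\cite{BR,BGMS}.

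In this article we consider the whole class of internally 3-connected graphs. The difficulty is that each piece cut off by a separation pair must contain a corner of the outer polygon, so that the outer face can no longer be drawn as a triangle. When all degrees are at least 3, the number of corners needed is governed by the number of leaves of the tree of 3-connected components~\cite{MAN}. Previous work proceeds one value at a time. A grid $(n-1)\times(n-1)$ suffices for at most three leaves. Miura, Kamada and Nishizeki~\cite{MKN} obtain a grid $2n\times n^2$ for four leaves, later reduced to quadratic area~\cite{ZN}. Further constructions treat five and six leaves, and some graphs with seven leaves, see~\cite{Mi15,Mi23}. For strictly convex drawings, B\'ar\'any and Rote~\cite[Sect.~6]{BR} leave open the extension of their polynomial bound to internally 3-connected graphs. To our knowledge, no polynomial bound was known for the whole class, in either model.

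Our drawings are built from a structure on the faces. We add a vertex in the outer face and take a canonical ordering of the resulting 3-connected graph, as recalled in Section~\ref{sec:def}. In Section~\ref{sec:forest} we read from this ordering three forests on the faces. They are a form of the dual Schnyder wood, whose relation with canonical orderings is known~\cite{DTV,BBC}. We then attach to each face three numbers, called keys, which record its position with respect to the outer boundary (Lemma~\ref{lem:keys}).

Section~\ref{sec:draw} describes the drawing algorithm. It extends the face-counting method of Schnyder~\cite{Sch} and Felsner~\cite{Fe}, in which every face contributes a copy of one fixed triangle to the coordinates. The new feature is that each face contributes a triangle of its own shape, the slopes of the three sides being dictated by the three keys. The outer boundary can then turn as often as needed while the inner faces stay convex, and no decomposition into 3-connected components has to be reassembled. We obtain a convex drawing on the grid $4kn\times 4k^2n$, where $k\leq n$ is the parameter defined in Section~\ref{sec:int}, essentially the number of leaves (Theorem~\ref{theo:convex}). We also obtain a strictly convex drawing on the grid $12n^2\times 36n^3$ (Theorem~\ref{theo:strict}).

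In Section~\ref{sec:poly} we show that the outer polygon can be prescribed, at the cost of a polynomial scaling factor (Theorem~\ref{theo:poly}). This is to be compared with the result of Chambers, Eppstein, Goodrich and L\"offler~\cite{CEGL}, who draw a graph in a prescribed convex polygon with polynomial area, but do not make the inner faces convex. Finally, Section~\ref{sec:lower} gives a lower bound $kn^2/135$ on the area (Theorem~\ref{theo:lower}). It interpolates between the quadratic bound given by nested triangles~\cite{FPP} and the cubic bound known for convex drawings of outerplanar graphs~\cite{BDFLS}.

\section{Canonical orderings: definitions}
\label{sec:def}
All graphs are simple, and all drawings respect the embedding and the outer face. A drawing is \emph{on the grid $W\times H$} if its vertices are integer points of a translate of $[0,W]\times[0,H]$.

\subsection{Internally 3-connected plane graphs}
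\label{sec:int}
Let $G$ be an internally 3-connected plane graph. For a set $S$ of outer vertices, let $G+S$ be obtained by adding a vertex $N$ adjacent to the vertices of $S$. We write $k(G)$ for the least size of a set $S$ such that $G+S$ is 3-connected; thus $3\leq k(G)\leq n$. If all degrees are at least 3, an optimal set takes one outer vertex in each leaf of the tree of 3-connected components, so that $k(G)$ is the number of leaves, or 3 if there are fewer. This interpretation is not used in the proofs.

Fix an outer edge of $G$, called the \emph{base edge}, and a set $S$ that contains both of its ends and makes $G+S$ 3-connected. We picture the base edge at the bottom. The rest of the outer cycle of $G$, read clockwise, is a path going from left to right. Let $a_0,a_1,\ldots,a_{m+1}$ be the vertices of $S$ along this path; the base edge is $a_0a_{m+1}$, and $m\geq 1$. We embed $G+S$ with outer face $a_0Na_{m+1}$. For $0\leq j\leq m$, the part $P_j$ of the path between $a_j$ and $a_{j+1}$ is the \emph{$j$th side}, and the face $\varphi_j$ bounded by $P_j$ and $N$ is the \emph{$j$th fan face}. From now on, an \emph{inner face} is an inner face of $G$, and a \emph{face} is an inner face or a fan face.

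\subsection{Steps and contours}

\begin{theorem}[Kant~\cite{Ka}, see also~\cite{BBC}]
\label{theo:kant}
One can compute in linear time an ordered partition $V_1=\{a_0,a_{m+1}\},V_2,\ldots,V_K=\{N\}$ of the vertices of $G+S$ with the following properties, where $G_i$ is the subgraph induced by $V_1\cup\cdots\cup V_i$.
\begin{itemize}
\item For $i\geq 2$, the graph $G_i$ is 2-connected, and its outer cycle contains the base edge and $V_i$.
\item For $i\geq 2$, the class $V_i$ is either a single vertex, or a path whose vertices all have degree 2 in $G_i$.
\item For $i<K$, every vertex of $V_i$ has a neighbour in a later class.
\end{itemize}
\end{theorem}

The \emph{contour} $\Pi_i$ is the outer cycle of $G_i$ without the base edge, read from $a_0$ to $a_{m+1}$; the contour $\Pi_1$ is the base edge itself. Write $V_i=\{z_1,\ldots,z_p\}$, from left to right. At \emph{step $i$}, a subpath of $\Pi_{i-1}$ from a vertex $u$ to a vertex $u'$ is replaced by $u,z_1,\ldots,z_p,u'$. We call $u$ and $u'$ the \emph{left end} and the \emph{right end} of the step. The new edges have four types:
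\begin{itemize}
\item $uz_1$ is a \emph{left edge} and $z_pu'$ is a \emph{right edge};
\item the edges $z_jz_{j+1}$ are \emph{flat edges}, and the base edge is also considered flat;
\item if $p=1$, the other edges from $z_1$ to $\Pi_{i-1}$ are \emph{middle edges}, and their extremities on $\Pi_{i-1}$ are \emph{middle vertices}.
\end{itemize}

Step $i$ creates one face, or several faces separated by middle edges. The last step creates the fan faces. The boundary of a face $f$ created at step $i$ consists of a \emph{lower path}, contained in $\Pi_{i-1}$, and of an \emph{upper path}, which has at least two edges. Both paths go from a vertex $f^-$ on the left to a vertex $f^+$ on the right. Every edge $e$ of $G$ that is not a middle edge is on the lower path of exactly one face, denoted $\up(e)$.

\section{Three forests on the faces}
\label{sec:forest}

\subsection{Exits of a face}

\begin{lemma}
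\label{lem:pivot}
The lower path of a face contains an edge such that all edges before it are right edges and all edges after it are left edges.
\end{lemma}
\begin{proof}
Let the face be created at step $i$, and let $y$ be an internal vertex of its lower path. The vertex $y$ leaves the contour at step $i$ and has no neighbour in $V_i$. Hence its neighbour in a later class, given by Theorem~\ref{theo:kant}, was added before step $i$. As $y$ stayed on the contour at that earlier step, it was one of the two ends.

If $y$ was the right end, the edge preceding $y$ on the contour became a right edge. While $y$ stays on the contour, this edge can only be replaced by another right edge. The other case is symmetric. Thus, at each internal vertex of the lower path, either the preceding edge is a right edge or the following edge is a left edge. It now suffices to take the first edge that is not a right edge, or the last edge if there is none.
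\end{proof}

We fix such an edge in each face and call it the \emph{pivot}. Notice that a flat edge $e$ is always the pivot of $\up(e)$. An inner face has three distinct \emph{exits}: its $L$-exit is the first edge of its upper path, its $R$-exit is the last edge of its upper path, and its $D$-exit is its pivot. A fan face has only a $D$-exit, which is its pivot.

For $X\in\{L,D,R\}$, the \emph{$X$-parent} of a face is the face on the other side of its $X$-exit. The face on the base edge has no $D$-parent. The $L$-parent of an inner face is either the face on its left in the same step, or a face created later. Hence $L$-parents define a forest whose roots are the fan faces, and the same holds for $R$-parents. The $D$-parent is always created earlier, so that $D$-parents define a tree, rooted at the face on the base edge. The fan faces are leaves of this tree. Every face is counted among its own descendants.

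\subsection{Keys of a face}
Let $\ell(f)$ and $r(f)$ be the indices of the fan faces that are the roots of $f$ in the $L$-forest and in the $R$-forest. In particular $\ell(\varphi_j)=r(\varphi_j)=j$. If $f$ is created at a step $i<K$, then
\begin{equation}
\label{eq:lr}
\ell(f)=\ell(\up(uz_1)),\qquad r(f)=r(\up(z_pu')).
\end{equation}

To define a third key, we give each vertex $v$ of $G$ a label $c(v)\in\mathbb{Z}+\frac12$. First set $c(a_j)=j-\frac12$. Then treat the steps $i=K,K-1,\ldots,2$ in this order, as follows.
\begin{itemize}
\item If $i<K$, the middle vertices of step $i$ receive the label $c(z_1)$.
\item For each face $f$ created at step $i$, the internal vertices of its lower path receive the label $c(f^-)$ if they are before the pivot, and $c(f^+)$ if they are after it.
\end{itemize}
We set $\kappa(\varphi_j)=j$, and $\kappa(f)=c(z_1)$ for a face $f$ created at a step $i<K$. The numbers $\ell(f)$, $\kappa(f)$, $r(f)$ are the \emph{keys} of $f$.

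\begin{lemma}
\label{lem:keys}
Every inner face $f$ satisfies the following properties.
\begin{enumerate}
\item $\ell(f)<\kappa(f)<r(f)$.
\item Every $D$-descendant $g$ of $f$ satisfies $\ell(f)\leq\kappa(g)\leq r(f)$.
\item Let $h$ and $h'$ be $D$-children of $f$, the pivot of $h$ coming before that of $h'$ on the upper path of $f$. Then $\kappa(g)\leq\kappa(g')$ for all $D$-descendants $g$ of $h$ and $g'$ of $h'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first claim that the three quantities $c(v)$, $\ell(\up(e))$ and $r(\up(e))$ are non-decreasing along $\Pi_i$, for every $i<K$. This is clear for $\Pi_{K-1}$, which is the concatenation of the sides. When passing from $\Pi_i$ to $\Pi_{i-1}$, the labels on the restored subpath increase weakly from $c(u)$ to $c(u')$. By~(\ref{eq:lr}), all its edges take the value of $\ell\circ\up$ of the removed edge $uz_1$, and the value of $r\circ\up$ of the removed edge $z_pu'$. This proves the claim.

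As middle vertices have the label of $z_1$, the labels are also non-decreasing along the upper path of each inner face. Hence every face $g$, including the fan faces, satisfies
\begin{equation}
\label{eq:between}
c(g^-)\leq\kappa(g)\leq c(g^+).
\end{equation}

We prove (1) by descending induction on the step $i$ that creates $f$. Each face $g$ created after step $i$ satisfies
\[
\ell(g)<c(g^+)\quad\mbox{and}\quad c(g^-)<r(g).
\]
Indeed, this holds by definition for fan faces, and by induction and~(\ref{eq:between}) for the others. Take $g=\up(uz_1)$. Since $uz_1$ is not a right edge, it is the pivot of $g$ or comes after the pivot. Hence $c(z_1)=c(g^+)>\ell(g)=\ell(f)$. Symmetrically, $c(z_p)<r(f)$. As $\kappa(f)=c(z_1)\leq c(z_p)$, we obtain (1).

Let $h$ be a $D$-child of $f$. Its pivot is an edge of the upper path of $f$ that lies on $\Pi_i$, between $uz_1$ and $z_pu'$ (these two included). The claim and~(\ref{eq:lr}) give $\ell(f)\leq\ell(h)$ and $r(h)\leq r(f)$. By iteration, a $D$-descendant $g$ of $f$ satisfies $\ell(f)\leq\ell(g)\leq\kappa(g)\leq r(g)\leq r(f)$, which is (2).

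Finally, the two extremities of the pivot of $h$ have labels $c(h^-)$ and $c(h^+)$. Therefore the intervals $[c(h^-),c(h^+)]$ of the $D$-children of $f$ are contained in $[c(f^-),c(f^+)]$, and they follow each other in the same order as the pivots. By iteration and~(\ref{eq:between}), the interval of $h$ contains $\kappa(g)$ for every $D$-descendant $g$ of $h$. This gives (3).
\end{proof}

\subsection{An order on tokens}
Each inner face $f$ owns three \emph{tokens} $L_f$, $D_f$, $R_f$, whose keys are $\ell(f)$, $\kappa(f)$, $r(f)$. Each fan face $\varphi_j$ owns a single token $D_{\varphi_j}$, whose key is $j$. We fix a linear order $\prec$ on the tokens that satisfies two conditions.

\begin{description}
\item[O1 (Keys):] Keys are non-decreasing along $\prec$. Among the tokens with integer key $j$, the $L$-tokens come first, then $D_{\varphi_j}$, and then the $R$-tokens.
\item[O2 (Siblings):] Let $X\in\{L,D,R\}$, and let $h$ and $h'$ be $X$-children of an inner face $f$. Assume that the $X$-exit of $h$ is met before that of $h'$ when walking clockwise around $f$ from its own $X$-exit. Then $X_g\prec X_{g'}$ for all $X$-descendants $g$ of $h$ and $g'$ of $h'$.
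\end{description}

Such an order is obtained by breaking the ties left by O1 according to depth-first traversals of the three forests. For $X=L$ and $X=R$, the $X$-tokens of a given tree all have the same key. For $X=D$, the two conditions are compatible by Lemma~\ref{lem:keys}(3).

\section{Application to convex drawing}
\label{sec:draw}

\subsection{Face-flow algorithm}
An \emph{assignment} gives to each token $X_f$ a vector $\vec X_f\in\mathbb{R}^2$ with positive abscissa, in such a way that
\begin{equation}
\label{eq:triangle}
\vec D_f=\vec L_f+\vec R_f\qquad\mbox{for each inner face $f$.}
\end{equation}
We use two kinds of assignments.
\begin{description}
\item[Uniform:] the slope of a token vector is a strictly decreasing function of the key.
\item[Strict:] the slopes are strictly decreasing along $\prec$, and $S$ contains all outer vertices of $G$.
\end{description}

The \emph{$L$-flow} $\bL(f)$ of an inner face $f$ is the sum of the vectors $\vec L_g$ over the $L$-descendants $g$ of $f$. It \emph{leaves} $f$ through its $L$-exit and \emph{enters} the $L$-parent of $f$. The flows $\bR(f)$ and $\bD(f)$ are defined in the same way, the latter also for fan faces. Since all token vectors have positive abscissa, the slope of a flow is a weighted average of the slopes of its tokens. The algorithm \textsc{FaceFlowDraw} runs as follows.

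\vspace{0.3cm}
\noindent\textsc{FaceFlowDraw}($G,S$, assignment):
\begin{itemize}
\item Compute all flows.
\item For each edge $e$ of $G$, traversed with a face $f$ on its right, define the \emph{vector of $e$} as a signed sum of the flows crossing $e$. The $L$- and $R$-flows count positively if they leave $f$, and negatively if they enter $f$. The $D$-flows count positively if they enter $f$, and negatively if they leave $f$.
\item Place $a_0$ at the origin, and place the other vertices so that each edge is drawn as its vector.
\end{itemize}
\vspace{0.1cm}

Reversing an edge negates its vector. The next proposition shows in particular that the last instruction can be carried out.

\subsection{Convexity of the faces}

\begin{proposition}
\label{prop:face}
Consider a uniform or strict assignment and an inner face $f$. The edge vectors of $f$, read clockwise, sum to zero and trace clockwise a convex polygon with non-empty interior. This polygon is strictly convex if the assignment is strict.
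\end{proposition}
\begin{proof}
We walk clockwise around $f$, starting from $f^-$. Each edge contributes one or two terms, which we write in the following order; $h$ denotes each time the face on the other side of the edge.
\begin{itemize}
\item The $L$-exit gives $\bL(f)$. This term is preceded by $-\bR(h)$ if the edge is a middle edge, and followed by $\bD(h)$ if the edge is the pivot of $h$.
\item Each flat edge of the upper path gives $\bD(h)$.
\item The $R$-exit gives $\bR(f)$. This term is preceded by $\bD(h)$ if the edge is the pivot of $h$, and followed by $-\bL(h)$ if the edge is a middle edge.
\item On the lower path, read from right to left, each left edge gives $-\bL(h)$ and each right edge gives $-\bR(h)$. In addition the pivot gives $-\bD(f)$. By Lemma~\ref{lem:pivot}, this term can be written after all terms $-\bL(h)$ and before all terms $-\bR(h)$.
\end{itemize}
Thus the cyclic sequence of terms is the concatenation of the two lists
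\begin{eqnarray}
&&\bL(f),\ \bD(d_1),\ldots,\bD(d_\alpha),\ \bR(f),\label{eq:upper}\\
&&-\bL(l_1),\ldots,-\bL(l_\beta),\ -\bD(f),\ -\bR(r_1),\ldots,-\bR(r_\gamma),\label{eq:lower}
\end{eqnarray}
where the $d_i$, $l_i$, $r_i$ are the $D$-, $L$- and $R$-children of $f$, in the order of Condition~O2. The terms sum to $\vec L_f+\vec R_f-\vec D_f$, which is zero by~(\ref{eq:triangle}). Let $Q$ be the closed polygonal line that they trace; the extremities of the terms are called the \emph{breakpoints} of $Q$.

In these lists, the $L$-tokens have key $\ell(f)$ and the $R$-tokens have key $r(f)$. The $D$-tokens have keys in $[\ell(f),r(f)]$, by Lemma~\ref{lem:keys}(2). Hence, by O1 and O2, within each list all tokens of a term precede all tokens of the next term. The slopes are therefore non-increasing along each list. Moreover $\bD(f)$ contains the token $D_f$, so that Lemma~\ref{lem:keys}(1) gives
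\begin{equation}
\label{eq:three}
\mathrm{slope}\,\bL(f)>\mathrm{slope}\,\bD(f)>\mathrm{slope}\,\bR(f).
\end{equation}
The list~(\ref{eq:upper}) traces from left to right the graph of a concave function, which is not affine by~(\ref{eq:three}). The list~(\ref{eq:lower}) returns from right to left along the graph of a convex function. Hence $Q$ is a convex polygon with non-empty interior, traced clockwise. For a strict assignment the slopes decrease strictly along each list, and every breakpoint is a corner of $Q$.

The polygon of $f$ is obtained from $Q$ by skipping the breakpoints that separate two terms of the same edge. No two consecutive breakpoints are skipped, and at least three remain. It is left to show that the remaining ones are not collinear. Otherwise, they lie on a side of $Q$. The breakpoints outside that side are consecutive and are all skipped, so there is exactly one of them. Then $Q$ is a triangle, two sides of which are single terms coming from the same edge. By~(\ref{eq:three}), the terms $\bL(f)$, $\bR(f)$ and $-\bD(f)$ lie on three different sides of this triangle, so two of them come from the same edge. This is impossible, as the three exits of $f$ are distinct.
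\end{proof}

The passage from faces to the whole drawing is a standard degree argument.

\begin{lemma}
\label{lem:planar}
Let the vertices of a 2-connected plane graph be placed in the plane. Assume that the outer cycle and the boundary of each inner face, read clockwise, trace clockwise a convex polygon with non-empty interior. Then the placement is a convex drawing.
\end{lemma}
\begin{proof}
Let $\Omega$ be the region enclosed by the outer polygon. Extend the placement to a continuous map $\psi$ on the disc bounded by the outer cycle, which sends each closed inner face homeomorphically onto its polygon. The winding number of the outer polygon around a point is the sum of the winding numbers of the inner polygons. Hence a point that is not on the image of an edge has one preimage if it is in $\Omega$, and none otherwise. In particular $\psi$ takes its values in $\Omega$.

The image of any neighbourhood of a point $z$ contains a neighbourhood of $\psi(z)$ in $\Omega$. Indeed, the two faces along an inner edge are sent to opposite sides of it. Around an inner vertex, the angles of the faces follow each other and add up to a positive multiple of $2\pi$. At a point of the outer cycle, they sweep from one outer direction to the other. If two distinct points had the same image, two disjoint neighbourhoods of them would thus cover a common open subset of $\Omega$, a contradiction. So $\psi$ is injective.
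\end{proof}

\begin{proposition}
\label{prop:draw}
The output of \textsc{FaceFlowDraw} is a convex drawing of $G$ for a uniform assignment, and a strictly convex drawing for a strict assignment. Its width $W$ is the sum of the abscissas of the vectors of all $D$-tokens. If all token slopes are in $[-M,M]$, its height is at most $MW$.
\end{proposition}
\begin{proof}
The boundaries of the inner faces generate the cycle space of $G$, so that the vertex positions are well defined by Proposition~\ref{prop:face}.

Consider an edge of the side $P_j$, traversed from left to right. Its vector is the sum of the $L$- or $R$-flow that enters $\varphi_j$ through it, if there is one, and of $\vec D_{\varphi_j}$ if it is the pivot of $\varphi_j$. This is a non-empty sum of token vectors with key $j$. For a uniform assignment, the side $P_j$ is therefore straight. For a strict assignment, it is a single edge. In both cases the sides go to the right and their slopes decrease strictly with $j$. As $m\geq 1$, they form with the base edge a convex polygon, whose corners are $a_0,\ldots,a_{m+1}$. Proposition~\ref{prop:face} and Lemma~\ref{lem:planar} now show that the drawing is convex, and strictly convex in the strict case.

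The vector of the base edge is the $D$-flow of the root of the $D$-tree, which gives the width. The bound on the height follows, since the slopes of the sides are in $[-M,M]$.
\end{proof}

\subsection{Choice of the vectors}
Given three slopes $\lambda>\delta>\rho$ for the tokens $L_f$, $D_f$, $R_f$, Equation~(\ref{eq:triangle}) is satisfied by any positive multiple of the triple
\begin{equation}
\label{eq:choice}
\vec L_f=(\delta-\rho)\,(1,\lambda),\qquad \vec R_f=(\lambda-\delta)\,(1,\rho),\qquad \vec D_f=(\lambda-\rho)\,(1,\delta).
\end{equation}
These vectors are integral when the slopes are integers.

\begin{theorem}
\label{theo:convex}
An internally 3-connected plane graph $G$ with $n$ vertices has a convex drawing on the grid $4kn\times 4k^2n$, where $k=k(G)$. Given a set of $k$ outer vertices that realises $k(G)$, the drawing is computed in linear time.
\end{theorem}
\begin{proof}
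Let $S$ consist of the given set and of the two ends of the base edge, so that $m\leq k$. Give to each token with key $x$ the slope $m-2x$, which is an integer in $[-m,m]$. By Lemma~\ref{lem:keys}(1), we can use~(\ref{eq:choice}) for the inner faces. We set $\vec D_{\varphi_j}=(1,m-2j)$. This is a uniform assignment of integer vectors.

There are at most $2n-5$ inner faces, and each vector $\vec D_f$ has abscissa $2(r(f)-\ell(f))\leq 2m$. By Proposition~\ref{prop:draw}, the width is at most $2m(2n-5)+m+1\leq 4kn$, and the height is at most $k$ times the width.

The canonical ordering is found in linear time. The pivots, the labels and the keys are obtained in one pass through the steps, the flows in one traversal of each forest, and the coordinates in one traversal of $G$.
\end{proof}

\begin{theorem}
\label{theo:strict}
An internally 3-connected plane graph with $n$ vertices has a strictly convex drawing on the grid $12n^2\times 36n^3$, which is computed in linear time.
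\end{theorem}
\begin{proof}
Let $S$ be the set of all outer vertices, and let $h=|S|$. By Euler's relation there are at most $2n-2-h$ inner faces, hence fewer than $6n$ tokens. Give to the $i$th token in the order $\prec$ the slope $3n-i$. Use~(\ref{eq:choice}) for the inner faces, and vectors of abscissa 1 for the fan faces. This is a strict assignment of integer vectors, with slopes in $[-3n,3n]$. By Proposition~\ref{prop:draw}, the width is at most $6n(2n-2-h)+h\leq 12n^2$, and the height is at most $36n^3$. The order $\prec$ is obtained from the depth-first orders by a bucket sort on the keys, so that the running time is again linear.
\end{proof}

\begin{corollary}
Every plane graph with $n$ vertices that has a convex drawing has one on the grid $4n^3\times 4n^4$.
\end{corollary}
\begin{proof}
Suppressing the inner vertices of degree 2 leaves an internally 3-connected graph~\cite{Th}. Draw it by Theorem~\ref{theo:convex} and scale the drawing by $n$. Each edge then has at least $n-1$ integer points in its interior, on which the suppressed vertices are put back.
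\end{proof}

\section{Drawing in a prescribed polygon}
\label{sec:poly}
The vector $\vec D_{\varphi_j}$ contributes to a single edge of the side $P_j$, and it does not appear in~(\ref{eq:triangle}). We use this freedom to adjust the outer polygon.

\begin{theorem}
\label{theo:poly}
There is an absolute constant $C$ with the following property. Let $G$ be an internally 3-connected plane graph with $n$ vertices. Let the outer vertices of $G$ be placed, in clockwise order, at the corners of a strictly convex polygon $P$ with integer coordinates in $[0,B]$. Then, for every integer $q\geq(nB)^C$, the graph $G$ has a strictly convex drawing with integer coordinates whose outer polygon is $qP$.
\end{theorem}
\begin{proof}
Call a positive number \emph{moderate} if it lies between $(nB)^{-\cO(1)}$ and $(nB)^{\cO(1)}$, where the implied constants are absolute. Let $S$ be the set of all outer vertices, and write $s$ and $t$ for the positions of $a_0$ and $a_{m+1}$.

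\emph{Step 1: making the polygon monotone.} We use the affine coordinates
\[
\xi(z)=\langle t-s,\ z-(s+t)/2\rangle,\qquad \eta(z)=\det(t-s,\ z-s).
\]
The base edge is on the line $\eta=0$, with midpoint $(0,0)$, and $P$ lies above it. At the corners of $P$, the numbers $2\xi$ and $\eta$ are integers of size $\cO(B^2)$.

Let $\epsilon=1/(8B^2)$ and $O=(0,-\epsilon)$. For any edge of $P$ other than the base edge, the determinant expressing that $(0,0)$ is on its inner side is at least $1/2$. This determinant changes by at most $2B^2\epsilon=1/4$ when $(0,0)$ is replaced by $O$. Hence $O$ is strictly on the inner side of all these edges. The projective map
\[
\pi(\xi,\eta)=\left(\frac{\xi}{\eta+\epsilon},\ \frac{\eta}{\eta+\epsilon}\right)
\]
preserves convexity and orientation in the half-plane $\eta>-\epsilon$, and it sends the lines through $O$ to vertical lines. Therefore $\pi(P)$ is a strictly convex polygon whose $j$th side has a vector $w_j\,(1,\tau_j)$, with $w_j>0$ and $\tau_0>\cdots>\tau_m$. The coordinates of its corners are fractions with numerators and denominators bounded by $(2B)^{\cO(1)}$. Thus the numbers $w_j$, $1+|\tau_j|$ and $\tau_j-\tau_{j+1}$ are moderate.

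\emph{Step 2: drawing in $\pi(P)$.} Let $\sigma=\min_j(\tau_j-\tau_{j+1})/(30n)$. Give to the tokens with key $j$ slopes that decrease along $\prec$ by steps of $\sigma$, with $D_{\varphi_j}$ receiving $\tau_j$. Give to the tokens with key $j+\frac12$ slopes that decrease by steps of $\sigma$, starting from $(\tau_j+\tau_{j+1})/2$. As there are fewer than $6n$ tokens, the slope drops by at least $\sigma$ from each token to the next.

For the inner faces, use the vectors~(\ref{eq:choice}) multiplied by a common factor $\theta>0$. Define $\vec D_{\varphi_j}$ as $w_j\,(1,\tau_j)$ minus the $L$- or $R$-flow that crosses the edge $P_j$, if there is one. That flow has norm at most $\theta\,(nB)^{\cO(1)}$. We can thus choose a moderate $\theta$ such that each $\vec D_{\varphi_j}$ has abscissa at least $w_j/2$ and slope within $\sigma/2$ of $\tau_j$. The assignment is then strict. By Proposition~\ref{prop:draw}, it yields a strictly convex drawing, whose outer polygon is $\pi(P)$ up to translation.

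Consider the polygon $Q$ associated with an inner face in the proof of Proposition~\ref{prop:face}. For any two cyclically consecutive terms, all tokens of one precede all tokens of the other. Hence their slopes differ by at least $\sigma/2$, and their abscissas are moderate in absolute value. So three consecutive corners of $Q$ span a triangle of moderate area. In a convex polygon, the smallest triangle spanned by corners is spanned by consecutive ones, because the distance to a chord is unimodal along each of the two arcs of that chord. Hence any three vertices of an inner face span a triangle of moderate area.

\emph{Step 3: rounding.} The Jacobian of $\pi$ is $\epsilon/(\eta+\epsilon)^3$, which is at most $\epsilon^{-2}$ on $P$. The Jacobian of $z\mapsto(\xi,\eta)$ is at most $2B^2$. Pulling back the drawing therefore gives a strictly convex drawing with outer polygon $P$, in which any three vertices of an inner face span an area at least $\mu$, for some moderate $\mu$.

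Scale this drawing by $q$ and move each inner vertex to a nearest integer point. Each of these areas is at least $q^2\mu$ before the move, and changes by $\cO(qB)$. For $q\geq(nB)^C$ and $C$ large enough, every triple of vertices of an inner face keeps its orientation. Thus all inner faces remain strictly convex and clockwise, and Lemma~\ref{lem:planar} concludes the proof.
\end{proof}

\section{A lower bound on the grid size}
\label{sec:lower}
We now show that the area must grow with $k$. The argument combines nested triangles with the classical observation that a convex polygon with many corners has a very small ear.

\begin{theorem}
\label{theo:lower}
For $k\geq 3$ and $d\geq 1$, there is an internally 3-connected plane graph $G$ with $n=k(3d-1)$ vertices and $k(G)=k$, such that every convex drawing of $G$ on a grid $W\times H$ satisfies $WH\geq kn^2/135$.
\end{theorem}
\begin{proof}
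Take a cycle $x_1\ldots x_k$, and attach on the outer side of each edge a triangle $T_i=x_iy_ix_{i+1}$. Inside each $T_i$, put $d-1$ further nested vertex-disjoint triangles, and triangulate the interior of $T_i$. Joining a new vertex to all the $y_i$ gives a 3-connected graph. Conversely, each $y_i$ has to be joined, because of the pair $\{x_i,x_{i+1}\}$. Hence $k(G)=k$.

Consider a convex drawing, and rescale the grid to the unit square. Let $s_i$ be the total length of the two outer edges at $y_i$, and let $\theta_i$ be the turning angle at $y_i$. By convexity, $\sum s_i\leq 4$ and $\sum\theta_i\leq 2\pi$. The inequality of arithmetic and geometric means gives an index $i$ with $s_i^2\theta_i\leq 32\pi/k^3$. The rescaled triangle $T_i$ has area at most $s_i^2\theta_i/8$. Hence, in the original drawing, its area $A$ satisfies $A\leq 4\pi WH/k^3$.

Any non-zero linear form with integer coefficients varies by at least 1 on the innermost triangle of $T_i$, and by at least 2 more on each successive triangle. It thus varies by at least $2d-1$ on $T_i$. The real linear forms that vary by at most $w$ on a triangle of area $A$ make up a centrally symmetric hexagon of area $3w^2/(2A)$. For $w<2d-1$ this hexagon contains no non-zero integer point, so that its area is at most 4 by Minkowski's theorem. Hence $A\geq 3(2d-1)^2/8$. As $2d-1\geq n/(2k)$, we obtain $WH\geq 3kn^2/(128\pi)\geq kn^2/135$.
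\end{proof}

\section{Conclusion}
Every plane graph that has a convex drawing, or a strictly convex one, has such a drawing on a grid of polynomial size. The proof lets each face contribute its own triangle to the coordinates, with slopes that follow the position of the face along the outer boundary. The same construction fills any prescribed strictly convex lattice polygon after a polynomial scaling.

For each fixed $k$, the worst-case area of a convex drawing is $\Theta(n^2)$, although for the smallest values of $k$ the special constructions cited in the introduction have better constants. For unbounded $k$ our bounds do not match: the worst-case area lies between $\Omega(kn^2)$ and $\cO(k^3n^2)$. In terms of $n$ alone, the worst-case area for internally 3-connected graphs lies between $\Omega(n^3)$ and $\cO(n^5)$, for both convex and strictly convex drawings. The loss in our algorithm comes from the faces whose keys $\ell(f)$ and $r(f)$ are far apart, since the triangle~(\ref{eq:choice}) is then large. Determining the exact exponent remains open.

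\end{document}
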